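\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\LL{{\mathbb L}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{Algebraic generalized power series\\ over nonclosed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p\ge 0$ with algebraic closure $\overline k$, let $X=(x_1,\ldots,x_n)$, and let $k((X))$ be the quotient field of $k[[X]]$. Cutkosky and Kashcheyeva \cite{CK} proved that a series $\sigma\in\overline k[[X]]$, whose coefficients generate the field $L$ over $k$, is algebraic over $k((X))$ exactly when $[kL^{p^r}:k]<\infty$ for some $r$ (with $L^{p^r}=L$ if $p=0$). Ordinary power series account for only a small part of an algebraic closure of $k((X))$. In this paper we extend their criterion to generalized power series. When $p>0$, this describes the whole algebraic closure of $k((X))$, for every $k$ and every $n$.

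Fix a {\it monomial order}, that is, a total order on $\QQ^n$ which is compatible with addition and makes the standard basis vectors $e_1,\ldots,e_n$ positive. We call it a {\it degree order} if each $\gamma\in\QQ^n$ exceeds only finitely many elements of $\NN^n$. For instance, we may compare degrees for any positive real weights, and break ties lexicographically. For a field $E$ and a subgroup $G$ of $\QQ^n$, let $E((X^G))$ be the field of series $\sum_{\gamma\in G}\alpha_\gamma X^\gamma$ with coefficients in $E$ and well ordered support. The field
$$
\HH=\overline k((X^{\QQ^n}))
$$
contains $\overline k((X))$ and is algebraically closed \cite{ML}. Let $D$ be the set of points of $\QQ^n$ with all coordinates in $[0,1)$. The {\it blocks} and the {\it sections} of $\sigma=\sum\alpha_\gamma X^\gamma\in\HH$ are the series
$$
B_a(\sigma)=\sum_{\delta\in D}\alpha_{a+\delta}X^\delta\quad(a\in\ZZ^n),\qquad
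\Lambda_\delta(\sigma)=\sum_{a\in\ZZ^n}\alpha_{a+\delta}X^a\quad(\delta\in D).
$$
They record the rows and the columns of the matrix $(\alpha_{a+\delta})$. Our main result is the following.

\begin{Theorem}\label{main}
Suppose that $k$ is a field of characteristic $p>0$, and that $\QQ^n$ is given a degree order. Then $\sigma\in\overline k((X^{\QQ^n}))$ is algebraic over $k((X))$ if and only if both of the following conditions hold.
\begin{enumerate}
\item[(B)] For some $r\in\NN$, the blocks of the series $\sigma^{p^m}$, $m\ge r$, together span a finite dimensional vector space over $k$.
\item[(S)] The sections of the series $\sigma^{1/p^m}$, $m\ge 0$, together span a finite dimensional vector space over $\overline k((X))$.
\end{enumerate}
\end{Theorem}

The coefficients of $\sigma^{p^m}$, for $m\in\ZZ$, are just the $\alpha_\gamma^{p^m}$, placed at $p^m\gamma$, so both conditions are read directly from the coefficients of $\sigma$. Condition (S) is automatic if each coordinate is bounded below on the support, and in particular if $n=1$ (Corollary \ref{orthant}). If $\sigma\in\overline k[[X]]$, then the blocks of $\sigma^{p^m}$ are the constants $\alpha_a^{p^m}$ and $0$, and (B) becomes the condition $[kL^{p^r}:k]<\infty$ of \cite{CK}. In general, neither condition implies the other (Example \ref{indep}). Theorem \ref{main} fails for every monomial order which is not a degree order (Example \ref{lex}), and Theorem \ref{general} gives a form of it which holds for all monomial orders.

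The second theorem isolates the effect of $k$ not being algebraically closed. If $p>0$, let $d(\gamma)$ be the least $d\in\NN$ such that the coordinates of $p^d\gamma$ have denominators prime to $p$.

\begin{Theorem}\label{descent}
Suppose that $k$ is a field of characteristic $p\ge 0$, and that $\QQ^n$ is given any monomial order. For $\sigma=\sum\alpha_\gamma X^\gamma\in\overline k((X^{\QQ^n}))$ and $r\in\NN$, let
$$
L_r=k\big(\{\alpha_\gamma^{p^{r+d(\gamma)}}\mid\gamma\in\QQ^n\}\big),
$$
where the exponent is read as $1$ if $p=0$. Then $\sigma$ is algebraic over $k((X))$ if and only if $\sigma$ is algebraic over $\overline k((X))$ and $[L_r:k]<\infty$ for some $r$.
\end{Theorem}

For $\sigma\in\overline k[[X]]$ this is again the theorem of \cite{CK}. The term $d(\gamma)$ cannot be left out (Example \ref{twist}).

Section 2 treats series with integer exponents. In Section 3 we show how to generate all algebraic series from these. We prove Theorem \ref{main} in Section 4, and Theorem \ref{descent} in Section 5. The proofs do not use the theorem of \cite{CK} or resolution of singularities.

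We now recall what was known. For $n=1$ and $k$ algebraically closed of characteristic zero, the algebraic series are the Puiseux series. If $p>0$, further series appear, such as Abhyankar's root $\sum_{i\ge1}x^{-1/p^i}$ of $y^p-y=x^{-1}$ \cite{Ab}. Kedlaya described the algebraic closure of $k((x))$ for $k$ algebraically closed of characteristic $p$ in \cite{Ke3}, correcting \cite{Ke1}. The case of a perfect field follows by Galois theory. For $n=1$ and $k$ perfect, Theorem \ref{main} is therefore another form of his result. The idea of asking that blocks span a finite dimensional space occurs in his definition of twist-recurrent series, and the use of towers of Artin--Schreier extensions goes back to Rayner \cite{Ra} and \cite{Ke1}.

For $n>1$, algebraically closed fields of series containing $k((X))$ are constructed in \cite{Mc}, \cite{Ro} and \cite{AR} in characteristic zero, and in \cite{Sa1} and \cite{ADR} in positive characteristic. These fields are larger than the algebraic closure, and Aroca, Decaup and Rond \cite{ADR} note that no description of the latter was known. Saavedra \cite{Sa2} gives an algebraicity criterion for certain series in two variables with bounded support over a finite field. In characteristic zero, Hickel and Matusinski \cite{HM} study how the coefficients of an algebraic Puiseux series are related to its equation. We do not obtain an analogue of Theorem \ref{main} in characteristic zero. There Theorem \ref{descent} is elementary, and it reduces the problem to algebraically closed $k$. For $n>1$, what remains contains the problem of recognizing the power series which are algebraic over $k(t)$ (Example \ref{indep}).

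Our method also applies to the field of rational functions.

\begin{Theorem}\label{rational}
Suppose that $k$ is a field of characteristic $p>0$, and that $\QQ^n$ is given any monomial order. Then $\sigma\in\overline k((X^{\QQ^n}))$ is algebraic over $k(X)$ if and only if {\rm(B)} holds and the sections of the series $\sigma^{1/p^m}$, $m\ge0$, together span a finite dimensional vector space over $\overline k$. In this case {\rm(B)} holds with $r=0$.
\end{Theorem}

For ordinary power series this is Christol's theorem \cite{Ch}, as generalized by Salon \cite{Sal}, Sharif and Woodcock \cite{SW} and Harase \cite{Ha}. Kedlaya \cite{Ke2} extended Christol's theorem to generalized power series in one variable over a finite field, in terms of finite automata. In Section 8.2 of that paper he conjectured an extension to several variables. In Section 6 we deduce this extension from Theorem \ref{rational}.

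We write $\LL=\overline k((X^{\ZZ^n}))$ and $\LL_k=k((X^{\ZZ^n}))$. The valuation $\nu$ of $\HH$ sends a nonzero series to the least element of its support. We will use the standard facts that each field $E((X^G))$ is Henselian for $\nu$, and that $\NN^n$ is well ordered by every monomial order. Unless we say otherwise, $p>0$ and the monomial order is arbitrary.

\section{Series with integer exponents}

In order to treat $\overline k(X)$ and $\overline k((X))$ together, let $(R,R_0)$ be either of the pairs $(\overline k[X],\overline k)$ and $(\overline k[[X]],\overline k[[X]])$. Let $K$ be the quotient field of $R$.

For $i\in\{0,\ldots,p-1\}^n$ and $g=\sum g_aX^a\in\LL$, put $C_i(g)=\sum_a g_{pa+i}^{1/p}X^a$. The Cartier operators $C_i$ are additive and map $R$ into $R$. For $g,h\in\LL$, $\sigma\in\HH$ and $\delta\in D$, comparison of coefficients gives
\begin{equation}\label{eq1}
g=\sum_iX^iC_i(g)^p,\qquad C_i(gh^p)=C_i(g)h,
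\end{equation}
\begin{equation}\label{eq2}
\Lambda_{(i+\delta)/p}(\sigma^{1/p})=C_i(\Lambda_\delta(\sigma)).
\end{equation}
Every point of $D$ has the form $(i+\delta)/p$. Thus the sections of $\sigma^{1/p}$ are exactly the images of the sections of $\sigma$ under the $C_i$.

A {\it Cartier module} is a finitely generated $R_0$-submodule of $\LL$ which is stable under all $C_i$. The sum of two Cartier modules is a Cartier module. The first two lemmas follow the usual proof of Christol's theorem (see \cite{SW}, \cite{Ha} or Chapter 12 of \cite{AS}).

\begin{Lemma}\label{ore}
Suppose that $g\in\LL$ is algebraic over $K$. Then there exist $c,c_1,\ldots,c_s\in R$ with $c\ne0$ such that $h=g/c$ satisfies
\begin{equation}\label{eq3}
h=\sum_{j=1}^sc_jh^{p^j}.
\end{equation}
\end{Lemma}

\begin{proof}
The powers $g^{p^j}$ are linearly dependent over $K$. Choose a relation $\sum_{j=t}^sb_jg^{p^j}=0$ with $b_j\in R$, $b_t\neq0$ and $t$ as small as possible. If $t>0$, we could lower $t$ by applying an operator $C_i$ for which $C_i(b_t)\ne0$. Thus $t=0$, and we take $c=b_0$ and $c_j=-b_jb_0^{p^j-2}$.
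\end{proof}

\begin{Lemma}\label{christol}
The following are equivalent for $g\in\LL$.
\begin{enumerate}
\item[(a)] $g$ is algebraic over $K$.
\item[(b)] $g$ lies in a Cartier module.
\item[(c)] $g$ lies in a subset of $\LL$ which is stable under all $C_i$ and spans a finite dimensional vector space over $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (a), and use the notation of Lemma \ref{ore}. Let $V$ be the set of sums $\sum_{j=0}^sb_jh^{p^j}$ with $b_j\in R$. If $R=\overline k[X]$, we also require that $\deg b_j\le N$, where $N$ bounds the degrees of $c,c_1,\ldots,c_s$. Then $V$ is a finitely generated $R_0$-module containing $g$. By (\ref{eq1}) and (\ref{eq3}),
$$
C_i\Big(\sum_{j=0}^sb_jh^{p^j}\Big)=\sum_{j=1}^sC_i(b_j+b_0c_j)h^{p^{j-1}}.
$$
In the polynomial case the new coefficients have degree at most $2N/p\le N$. Thus $V$ is a Cartier module, and (b) holds. Clearly (b) implies (c).

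Assume (c). Let $U$ be the span of the subset, and choose a basis $g_1,\ldots,g_t$ of $U$ from the subset. By (\ref{eq1}), each $g_j$ lies in $U'=Kg_1^p+\cdots+Kg_t^p$. Comparing dimensions, we get $U=U'$, so $U$ is stable under taking $p$-th powers. Hence $g,g^p,\ldots,g^{p^t}$ are linearly dependent over $K$.
\end{proof}

\begin{Lemma}\label{closed}
Suppose that $V$ is a Cartier module and $g\in\LL$. Suppose that for each finite set $Z\subset\ZZ^n$, some element of $V$ has the same coefficients as $g$ at all points of $Z$. Then $g\in V$.
\end{Lemma}

\begin{proof}
Let $g_1,\ldots,g_s$ generate $V$. The equation $\sum b_jg_j=g$, with $b_j\in R_0$, is a system of $\overline k$-linear equations in the coefficients of the $b_j$, with one equation for each $a\in\ZZ^n$. Each equation involves only finitely many unknowns, since $\NN^n$ and the supports of the $g_j$ are well ordered. By assumption every finite subsystem has a solution. So sending each left side to the corresponding right side defines a linear form on the span of the left sides. Any extension of this form to the vector space with the unknowns as a basis is a solution of the whole system.
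\end{proof}

\begin{Lemma}\label{coeff}
Suppose that $g\in\LL$ is algebraic over $\overline k(X)$. Then the coefficients of $g$ lie in a finite extension of $k$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{ore} with $R=\overline k[X]$, and choose a finite extension $M$ of $k$ with $c,c_1,\ldots,c_s\in M[X]$. Write $h=\sum h_aX^a$. For $N\in\NN$, let $M_N$ be generated over $M$ by the $h_a$ such that all coordinates of $a$ are at most $N$. Only finitely many of these are nonzero, since $\NN^n$ and $\supp h$ are well ordered. Thus $[M_N:k]<\infty$.

By (\ref{eq3}), $h_a$ is an $M$-linear combination of elements $h_b^{p^j}$ with $j\ge1$ and $a-p^jb\in\NN^n$. Hence $M_N=M_{\lfloor N/p\rfloor}$, and so $M_N=M_0$ for all $N$. The coefficients of $g=ch$ lie in $M_0$.
\end{proof}

The last lemma of this section holds in any characteristic, and allows rational exponents.

\begin{Lemma}\label{disjoint}
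Suppose that $\sigma\in\HH$ is algebraic over $\overline k((X))$ and over $k((X^{\QQ^n}))$. Then $\sigma$ is algebraic over $k((X))$.
\end{Lemma}

\begin{proof}
Let $F=k((X))$. Choose $f_1,\ldots,f_s\in k((X^{\QQ^n}))$, algebraically independent over $F$, such that $\sigma$ is algebraic over $F(f_1,\ldots,f_s)$ and $s$ is minimal. Suppose that $s>0$. Then $f_1$ is algebraic over $F(\sigma,f_2,\ldots,f_s)$, and hence over $\overline k((X))(f_2,\ldots,f_s)$. So $Q(f_1,\ldots,f_s)=0$ for a nonzero polynomial $Q$ with coefficients in $\overline k[[X]]$.

A $k$-linear map $\lambda:\overline k\rightarrow k$, applied to each coefficient of a series, defines a $k((X^{\QQ^n}))$-linear map on $\HH$. Choose $\lambda$ so that $\lambda(Q)\neq0$. Then $\lambda(Q)$ is a nontrivial relation among $f_1,\ldots,f_s$ over $k[[X]]$, a contradiction.
\end{proof}

\section{Truncations and Artin--Schreier extensions}

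We keep the notation $R$ and $K$, and let $\overline K$ be the algebraic closure of $K$ in $\HH$. A subset $I$ of $\QQ^n$ is an {\it initial segment} if $\gamma\in I$ and $\beta<\gamma$ imply $\beta\in I$. The corresponding {\it truncation} of $\sigma=\sum\alpha_\gamma X^\gamma$ is $\sigma_I=\sum_{\gamma\in I}\alpha_\gamma X^\gamma$. The truncations of $\sigma$, which include $\sigma$ itself, are well ordered by inclusion of their supports. Truncations of elements of $R$ lie in $R$.

The next lemma is a standard tool for truncations, and results similar to Lemma \ref{trunc} are known in several settings (see \cite{MR}, \cite{FKK}, \cite{vdD}). We give short proofs of the forms we need.

\begin{Lemma}\label{product}
Suppose that $f,g\in\HH$, $f\ne0$, and $I$ is an initial segment. Then
$$
(fg)_I=\sum_{l=1}^t(f_l-f_{l-1})g_l,
$$
where $f_0=0$, the $f_l$ are truncations of $f$ with $f_1\ne0$, $g_1=g_{I-\nu(f)}$, and $g_2,\ldots,g_t$ are proper truncations of $g_1$.
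\end{Lemma}

\begin{proof}
If $f=\sum\phi_\beta X^\beta$, then $(fg)_I=\sum_\beta\phi_\beta X^\beta g_{I-\beta}$. As $\beta$ increases through the well ordered set $\supp f$, the truncation $g_{I-\beta}$ can only become shorter. There is no infinite strictly decreasing sequence of truncations of $g$, so $g_{I-\beta}$ takes finitely many values $g_1,\ldots,g_t$, on consecutive intervals of $\supp f$. Now collect the terms in each interval.
\end{proof}

\begin{Lemma}\label{trunc}
Suppose that $\sigma\in\overline K$. Then every truncation of $\sigma$ lies in $\overline K$.
\end{Lemma}

\begin{proof}
Otherwise, let $z=\sigma_J$ be the shortest truncation which is not in $\overline K$. Choose a relation $\sum_{j\in A}c_j\sigma^{p^j}=0$, where $A\subset\NN$ is finite and nonempty and $0\ne c_j\in R$. Let $I$ be the smallest of the initial segments $\nu(c_j)+p^jJ$, $j\in A$.

Expand each $(c_j\sigma^{p^j})_I$ by Lemma \ref{product}. Since $I-\nu(c_j)\subset p^jJ$, the series $g_1$ in this expansion is the $p^j$-th power of a truncation of $z$. It is equal to $z^{p^j}$ for all $j$ in a nonempty subset $A'$ of $A$. All the other series $g_l$ which occur are powers of proper truncations of $z$, so they lie in $\overline K$. Thus
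$$
0=\sum_{j\in A}(c_j\sigma^{p^j})_I=\sum_{j\in A'}c_j'z^{p^j}+w,
$$
with $0\neq c_j'\in R$ and $w\in\overline K$. Hence $z\in\overline K$, a contradiction.
\end{proof}

Call $f\in\HH$ {\it negative} if every element of its support is less than $0$. For such $f$, define
$$
\Theta(f)=\sum_{i=1}^\infty f^{1/p^i}.
$$
Any infinite sequence of distinct pairs $(\beta,i)$, with $\beta\in\supp f$ and $i\ge1$, has a subsequence along which both entries are nondecreasing. Along this subsequence $\beta/p^i$ strictly increases. So each exponent occurs in only finitely many terms of the sum, and the support is well ordered. Thus $\Theta(f)\in\HH$, and $\Theta(f)^p-\Theta(f)=f$.

\begin{Theorem}\label{generate}
The field $\overline K$ is the smallest subring of $\HH$ which contains $\overline K\cap\LL$ and all monomials $X^\gamma$, is stable under taking $p$-th roots, and contains $\Theta(f)$ for each of its negative elements $f$.
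\end{Theorem}

\begin{proof}
Let $\mathcal A$ be the smallest such subring. Since $\overline K$ has the stated properties, $\mathcal A\subset\overline K$. Let
$$
\mathcal P=\overline K\cap\bigcup_{N\ge1}\overline k((X^{\frac1N\ZZ^n})).
$$
This field is algebraically closed in a directed union of Henselian fields, so it is Henselian. Its value group is $\QQ^n$ and its residue field is $\overline k$.

We first show that $\mathcal P\subset\mathcal A$. Since $\mathcal A$ is stable under $p$-th roots, it suffices to consider $f\in\mathcal P$ with exponents in $\frac1N\ZZ^n$, where $N$ is prime to $p$. Each character $\chi:\frac1N\ZZ^n/\ZZ^n\rightarrow\overline k^*$ defines an automorphism $X^\gamma\mapsto\chi(\gamma)X^\gamma$ of $\overline k((X^{\frac1N\ZZ^n}))$ which fixes $\LL$. For $\delta\in D\cap\frac1N\ZZ^n$, the series $X^\delta\Lambda_\delta(f)$ is the average over $\chi$ of $\chi(\delta)^{-1}$ times the image of $f$. Hence $\Lambda_\delta(f)\in\overline K\cap\LL$, and $f=\sum_\delta X^\delta\Lambda_\delta(f)\in\mathcal A$.

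Let $\mathcal G$ be the set of series all of whose truncations lie in $\mathcal A$. It is stable under truncation and $p$-th roots. It is a ring by Lemma \ref{product}, and it contains $\mathcal P$ by Lemma \ref{trunc}. As $\mathcal P\subset\mathcal G\subset\overline K$, we see that $\mathcal G$ is a perfect Henselian field with value group $\QQ^n$ and residue field $\overline k$.

Suppose that $f\in\mathcal G$ is negative. We claim that $\Theta(f)\in\mathcal G$. Each truncation of $\Theta(f)$ is defined by an initial segment $I$ of negative elements, and then $pI\subset I$. The truncations $f_{p^iI}$ therefore decrease with $i$, so they are equal to a fixed $g$ for all $i$ greater than some $t$. Thus
$$
\Theta(f)_I=\sum_{i=1}^t(f_{p^iI})^{1/p^i}+\Theta(g)^{1/p^t}\in\mathcal A,
$$
which proves the claim.

By Ostrowski's theorem (Section 12, Chapter VI of \cite{ZS}), the degree of a finite Galois extension of a Henselian field with residue characteristic $p$ is the product of the ramification index, the residue degree and a power of $p$. So the Galois group of every finite Galois extension of $\mathcal G$ is a $p$-group. If $\mathcal G\ne\overline K$, it follows that $\mathcal G$ has a cyclic extension of degree $p$. Then $y^p-y=f$ has no solution in $\mathcal G$ for some $f\in\mathcal G$. Write $f=f_-+f_+$, where $f_-\in\mathcal G$ is negative and $\nu(f_+)\ge0$. By Hensel's lemma, $y^p-y=f_+$ has a solution $y_+\in\mathcal G$. But then $\Theta(f_-)+y_+\in\mathcal G$ solves $y^p-y=f$. We conclude that $\mathcal G=\mathcal A=\overline K$.
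\end{proof}

\section{Series with rational exponents}

\begin{Theorem}\label{sections}
Suppose that $\sigma\in\HH$ is algebraic over $K$. Then there is a Cartier module which contains the sections of $\sigma^{1/p^m}$ for all $m\ge0$, and there is an integer $N$ prime to $p$ such that $\supp\sigma\subset\frac1N\ZZ[\frac1p]^n$.
\end{Theorem}

\begin{proof}
Each operation in Theorem \ref{generate} preserves the condition on the support, which proves the second assertion.

Let $\mathcal B$ be the set of series whose sections all lie in a single Cartier module. By (\ref{eq2}), a Cartier module which contains the sections of $\sigma$ contains those of every $\sigma^{1/p^m}$. So it suffices to show that $\overline K\subset\mathcal B$, and we check the conditions of Theorem \ref{generate}. The set $\mathcal B$ is an additive group which is stable under $p$-th roots. It contains $\overline K\cap\LL$ and all monomials by Lemma \ref{christol}.

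Suppose that the sections of $\sigma$ and $\tau$ lie in Cartier modules with generators $g_j$ and $g_l'$ respectively. The finitely many series $X^ug_jg_l'$, with $u\in\{0,1\}^n$, are algebraic over $K$, so they lie in a Cartier module $V$ (Lemma \ref{christol}). We have
$$
\Lambda_\delta(\sigma\tau)=\sum X^{\epsilon+\epsilon'-\delta}\Lambda_\epsilon(\sigma)\Lambda_{\epsilon'}(\tau),
$$
where the sum is over $\epsilon,\epsilon'\in D$ with $\epsilon+\epsilon'-\delta\in\{0,1\}^n$. Each term lies in $V$, and only finitely many terms contribute to any one coefficient. By Lemma \ref{closed}, $\Lambda_\delta(\sigma\tau)\in V$. Thus $\mathcal B$ is a ring.

Finally, suppose that $f$ is negative and has its sections in a Cartier module $V$. Then $\Lambda_\delta(\Theta(f))=\sum_{i\ge1}\Lambda_\delta(f^{1/p^i})$ lies in $V$, again by Lemma \ref{closed}. Thus $\Theta(f)\in\mathcal B$.
\end{proof}

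\begin{Lemma}\label{blocks}
Suppose that $\tau\in\HH$ is algebraic over $k(X)$. Then the blocks of all elements of the field $\LL_k(\tau)$ together span a finite dimensional vector space over $k$.
\end{Lemma}

\begin{proof}
The field $\LL_k(\tau)$ is a finite sum of spaces $\LL_k\tau^j$, and each $\tau^j$ is algebraic over $k(X)$. So it suffices to consider the blocks of the elements of $\LL_k\tau$.

By Theorem \ref{sections} for $R=\overline k[X]$, the $\overline k$-span of the sections of $\tau$ has a finite basis $f_1,\ldots,f_s$, and the $f_j$ are algebraic over $\overline k(X)$ by Lemma \ref{christol}. Write $\Lambda_\delta(\tau)=\sum_jw_{j,\delta}f_j$ with $w_{j,\delta}\in\overline k$, and put $w_j=\sum_{\delta\in D}w_{j,\delta}X^\delta$. The $f_j$ remain linearly independent when we keep only their coefficients on a suitable finite set $Z\subset\ZZ^n$. Hence each $w_j$ is a linear combination of the blocks $B_a(\tau)$, $a\in Z$. In particular $w_j\in\HH$, and $\tau=\sum_jf_jw_j$.

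By Lemma \ref{coeff}, the coefficients of the $f_j$ lie in a finite extension $M$ of $k$. For $f\in\LL_k$ we have $f\tau=\sum_j(ff_j)w_j$, so every block of $f\tau$ lies in $Mw_1+\cdots+Mw_s$.
\end{proof}

Let $\widehat{k(X)}$ be the closure of $k(X)$ in $\LL_k$ for the topology defined by $\nu$. It is a field.

\begin{Theorem}\label{krasner}
Suppose that $\sigma\in\HH$ is algebraic over $\widehat{k(X)}$. Choose $r\in\NN$ such that $\sigma^{p^r}$ is separable over $\widehat{k(X)}$. Then {\rm(B)} holds with this $r$, and the field $L_r$ of Theorem \ref{descent} is finite over $k$.
\end{Theorem}

\begin{proof}
Let $y=\sigma^{p^r}$. We first use Krasner's argument to find $\tau\in\HH$, algebraic over $k(X)$, such that $y\in\LL_k(\tau)$. Let $P$ be the minimal polynomial of $y$ over $\widehat{k(X)}$, of degree $t$. Choose $\mu\in\QQ^n$ with $\nu(y-y')\le\mu$ for all roots $y'\ne y$ of $P$. Choose a monic polynomial $Q$ of degree $t$ over $k(X)$, so close to $P$ that $\nu(Q(y))>t\mu$. Then some root $\tau$ of $Q$ satisfies $\nu(y-\tau)>\mu$. Since $\LL_k(\tau)$ is Henselian, every conjugate $y'$ of $y$ over $\LL_k(\tau)$ also satisfies $\nu(y'-\tau)>\mu$, and so $y'=y$. As $y$ is separable, $y\in\LL_k(\tau)$.

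Now $\sigma^{p^m}\in\LL_k(\tau)$ for all $m\ge r$. By Lemma \ref{blocks}, the blocks of these series lie in a finite dimensional $k$-vector space $W$. This is (B).

By Theorem \ref{sections}, the support of $\tau$ lies in $\frac1N\ZZ[\frac1p]^n$ for some $N$ prime to $p$. The same is then true of $y\in\LL_k[\tau]$, and of $\sigma$. Suppose that $\alpha_\gamma\ne0$, and let $m=r+d(\gamma)$. Then $p^m\gamma\in\frac1N\ZZ^n$, so $\alpha_\gamma^{p^m}$ is the coefficient of an element of $W$ at a point of the finite set $D\cap\frac1N\ZZ^n$. All such coefficients lie in a finite dimensional $k$-subspace of $\overline k$. Hence $[L_r:k]<\infty$.
\end{proof}

The next two lemmas give the sufficiency of our conditions.

\begin{Lemma}\label{suff1}
Suppose that $E$ is a subfield of $\overline k$, $\sigma\in\HH$, and the blocks of the series $\sigma^{p^m}$, $m\ge r$, span a finite dimensional vector space $W$ over $E$. Then $\sigma$ is algebraic over $E((X^{\ZZ^n}))$.
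\end{Lemma}

\begin{proof}
Let $w_1,\ldots,w_s$ be a basis of $W$. There is a finite set $Z\subset D$ which meets the support of every nonzero element of $W$. For $m\ge r$, write $B_a(\sigma^{p^m})=\sum_jf_{j,a}w_j$ with $f_{j,a}\in E$. If this block is nonzero, then $a$ lies in the well ordered set $\bigcup_{\delta\in Z}(\supp\sigma^{p^m}-\delta)$. Thus $f_j=\sum_af_{j,a}X^a\in E((X^{\ZZ^n}))$, and $\sigma^{p^m}=\sum_jf_jw_j$. It follows that $\sigma^{p^r},\ldots,\sigma^{p^{r+s}}$ are linearly dependent over $E((X^{\ZZ^n}))$.
\end{proof}

\begin{Lemma}\label{suff2}
Suppose that $F$ is a subfield of $\LL$ containing $x_1,\ldots,x_n$. Suppose that $\sigma\in\HH$ is algebraic over $\LL$, and that every section of $\sigma$ is algebraic over $F$. Then $\sigma$ is algebraic over $F$.
\end{Lemma}

\begin{proof}
Let $F'$ be the algebraic closure of $F$ in $\LL$. By (\ref{eq1}) and (\ref{eq2}), we have $\Lambda_\delta(\tau^p)=\sum_iX^i\Lambda_{(i+\delta)/p}(\tau)^p$ for all $\tau\in\HH$. So the sections of $\sigma^{p^m}$ lie in $F'$ for all $m\ge0$.

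The maps $\Lambda_\delta$ are $\LL$-linear. Hence for $b_0,\ldots,b_s\in\LL$, the relation $\sum_mb_m\sigma^{p^m}=0$ is equivalent to the linear system
$$
\sum_{m=0}^sb_m\Lambda_\delta(\sigma^{p^m})=0\qquad(\delta\in D).
$$
For large $s$ this system has a nonzero solution in $\LL$. Its coefficients are in $F'$, so it has a nonzero solution in $F'$. Thus $\sigma$ is algebraic over $F'$, and so over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First suppose that $\sigma$ is algebraic over $k((X))$. For a degree order, every element of $k[[X]]$ is a limit of polynomials, so $k((X))\subset\widehat{k(X)}$. Thus (B) follows from Theorem \ref{krasner}. Condition (S) follows from Theorem \ref{sections} for $R=\overline k[[X]]$.

Now suppose that (B) and (S) hold. By Lemma \ref{suff1}, $\sigma$ is algebraic over $\LL_k$. By (\ref{eq2}), the set of sections in (S) is stable under all $C_i$, so Lemma \ref{christol} shows that each section of $\sigma$ is algebraic over $\overline k((X))$. By Lemma \ref{suff2}, $\sigma$ is algebraic over $\overline k((X))$. By Lemma \ref{disjoint}, it is algebraic over $k((X))$.
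\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
If $\sigma$ is algebraic over $k(X)$, then Lemma \ref{blocks} gives (B) with $r=0$, and Theorem \ref{sections} for $R=\overline k[X]$ gives the condition on sections. Conversely, if both conditions hold, then $\sigma$ is algebraic over $\LL$ by Lemma \ref{suff1}, and its sections are algebraic over $\overline k(X)$ by (\ref{eq2}) and Lemma \ref{christol}. By Lemma \ref{suff2}, $\sigma$ is algebraic over $\overline k(X)$, which is an algebraic extension of $k(X)$.
\end{proof}

\begin{Corollary}\label{orthant}
Suppose that $\QQ^n$ is given a degree order, and that each coordinate is bounded below on the support of $\sigma\in\HH$, as is always the case when $n=1$. Then $\sigma$ is algebraic over $k((X))$ if and only if {\rm(B)} holds.
\end{Corollary}

\begin{proof}
The sections of all $\sigma^{1/p^m}$ lie in $\overline k((X))$, so (S) holds.
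\end{proof}

\begin{Example}\label{indep}
Neither of the conditions {\rm(B)} and {\rm(S)} implies the other.
\end{Example}

\begin{proof}
Let $n=1$ and $\sigma=\sum_{i\ge0}c_ix^{-1/p^i}$, where the sequence $c_i\in\FF_p$ is not eventually periodic. Then (S) holds. The blocks $B_{-1}(\sigma^{p^m})=x\sum_{i\ge0}c_{m+i}x^{-1/p^i}$ are distinct and have coefficients in $\FF_p$, so (B) fails.

Now let $n=2$, with a degree order such that $e_1>e_2$, and let $\sigma=\phi(x_1/x_2)$ with $\phi\in k[[t]]$. All blocks of the $\sigma^{p^m}$ lie in $k$, so (B) holds. By taking a homogeneous component of an equation for $\sigma$, we see that $\sigma$ is algebraic over $k((x_1,x_2))$ if and only if $\phi$ is algebraic over $k(t)$. (This equivalence holds in any characteristic.) So (S) fails when $\phi$ is transcendental.
\end{proof}

\section{Arbitrary monomial orders}

\begin{Example}\label{lex}
For any monomial order which is not a degree order, there is a series algebraic over $k((X))$ which does not satisfy {\rm(B)}.
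\end{Example}

\begin{proof}
If each $e_i$ is less than a multiple of each $e_j$, then the order is a degree order. So after renumbering we have $Ne_2<e_1$ for all $N\in\NN$. Let $f=\sum f_jx_2^j\in\FF_p[[x_2]]$ be transcendental over $\overline k(X)$. Then $f/x_1$ is negative, and $\sigma=\Theta(f/x_1)$ is algebraic over $k((X))$. Among the sections of $\sigma$ are the series
$$
x_1^{-1}\sum_{b\ge0}f_{i+p^mb}x_2^b\qquad(m\ge1,\ 0\le i<p^m).
$$
By Lemma \ref{christol}, applied to $f$, these span a space of infinite dimension over $\overline k$. So the matrix $(\alpha_{a+\delta})$ has infinite rank, and the blocks of $\sigma$ also span a space of infinite dimension. The same is true of $\sigma^{p^r}$ for every $r$, since $\sigma^{p^r}-\sigma\in\LL$ has constant blocks.
\end{proof}

To handle such orders we move some of the variables into the coefficient field. This field is then imperfect, even if $k$ is perfect.

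Let $\Delta$ be the largest proper convex subgroup of $\QQ^n$. It is a subspace, of codimension $l\ge1$, and $\QQ^n/\Delta$ is archimedean. Choose a basis $u_1,\ldots,u_n$ of $\ZZ^n$, consisting of positive elements, such that $u_{l+1},\ldots,u_n$ span $\Delta$. Put
$$
T=(X^{u_1},\ldots,X^{u_l}),\qquad Y=(X^{u_{l+1}},\ldots,X^{u_n}).
$$
The induced orders on $\QQ^n/\Delta=\QQ^l$ and $\Delta=\QQ^{n-l}$ are monomial orders. With $\HH'=\overline k((Y^{\QQ^{n-l}}))$ and $k'=k((Y^{\ZZ^{n-l}}))$, we have
$$
\HH=\HH'((T^{\QQ^l})),\qquad\LL_k=k'((T^{\ZZ^l})).
$$
By the {\it $T$-blocks} of an element of $\HH$ we mean its blocks as a series in $T$ with coefficients in $\HH'$.

Consider the ring of series in $\LL_k$ whose support lies in a finite union of translates of a monoid generated by finitely many positive elements of $\ZZ^n$. Let $G_X$ be its quotient field, so that $k((X))\subset G_X\subset\LL_k$. Define $G_Y\subset k'$ in the same way, with $G_Y=k$ if $l=n$. Let $\overline{G_Y}$ be the algebraic closure of $G_Y$ in $\HH'$.

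\begin{Lemma}\label{grid}
Suppose that $\sigma\in\HH$ is algebraic over $G_X$. Then $\sigma$ lies in $\overline{G_Y}((T^{\QQ^l}))$, and is algebraic over the closure $\widehat{G_Y(T)}$ of $G_Y(T)$ in $G_Y((T^{\ZZ^l}))$.
\end{Lemma}

\begin{proof}
Suppose that $f\in\LL_k$ has support in $b+\NN s_1+\cdots+\NN s_t$, with $b,s_j\in\ZZ^n$ and $s_j>0$. The $s_j$ which are not in $\Delta$ have positive images in the archimedean group $\QQ^l$. So only finitely many $\NN$-linear combinations of them have image below a given bound. Writing $f=\sum_af_aT^a$, we see that only finitely many $a$ with $f_a\ne0$ lie below a given bound. Further, $\supp f_a$ lies in a finite union of translates of the monoid generated by the $s_j\in\Delta$. Thus $f\in\widehat{G_Y(T)}$.

It follows that $G_X\subset\widehat{G_Y(T)}$. The field $\overline{G_Y}((T^{\QQ^l}))$ is algebraically closed and contains $G_X$, so it contains $\sigma$.
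\end{proof}

\begin{Theorem}\label{general}
Suppose that $k$ has characteristic $p>0$, and that $\QQ^n$ is given any monomial order. Then $\sigma\in\HH$ is algebraic over $k((X))$ if and only if {\rm(S)} holds and, for some $r\in\NN$, the $T$-blocks of the series $\sigma^{p^m}$, $m\ge r$, together span a finite dimensional vector space over $k'$.
\end{Theorem}

\begin{proof}
First suppose that $\sigma$ is algebraic over $k((X))$. Theorem \ref{sections} gives (S). By Lemma \ref{grid}, we may apply Theorem \ref{krasner} with $G_Y$ and $T$ in place of $k$ and $X$. It shows that for some $r$ the $T$-blocks span a finite dimensional space over $G_Y$, and hence over $k'$.

Now suppose that the two conditions hold. Lemma \ref{suff1}, with $k'\subset\HH'$ in place of $E\subset\overline k$ and $T$ in place of $X$, shows that $\sigma$ is algebraic over $\LL_k$. We conclude from (S) and Lemmas \ref{christol}, \ref{suff2} and \ref{disjoint}, as in the proof of Theorem \ref{main}.
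\end{proof}

\begin{Lemma}\label{induct}
Suppose that $\sigma\in\HH$ is algebraic over $G_X$. Then $[L_r:k]<\infty$ for some $r\in\NN$.
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The function $d$ does not depend on the choice of a basis of $\ZZ^n$, and is invariant under translation by $\ZZ^n$. Write $\sigma=\sum_\beta\sigma_\beta T^\beta$. By Lemma \ref{grid} and Theorem \ref{krasner}, there are $r\in\NN$ and a finite extension $E\subset\HH'$ of $G_Y$ which contains $\sigma_\beta^{p^{r+d(\beta)}}$ for all $\beta$.

By induction, there are $r'\in\NN$ and a finite extension $M$ of $k$ such that each member $\tau=\sum\tau_\epsilon Y^\epsilon$ of a basis of $E$ over $G_Y$ satisfies
\begin{equation}\label{eq4}
\tau_\epsilon^{p^{r'+d(\epsilon)}}\in M\quad\mbox{for all }\epsilon.
\end{equation}
The elements of $G_Y$ have integer exponents and coefficients in $k$. Hence (\ref{eq4}) holds for all $\tau\in E$.

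Let $\gamma=(\beta,\epsilon)$ in the basis $u_1,\ldots,u_n$, and put $m=r+d(\beta)$. Then $\alpha_\gamma^{p^m}$ is the coefficient of $Y^{p^m\epsilon}$ in $\sigma_\beta^{p^m}\in E$. Since
$$
m+d(p^m\epsilon)=\max\{m,d(\epsilon)\}\le r+d(\gamma),
$$
it follows from (\ref{eq4}) that $L_{r+r'}\subset M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Assume that $p>0$. The conditions are necessary by Lemma \ref{induct}. Conversely, suppose that $\sigma$ is algebraic over $\overline k((X))$ and $[L_r:k]<\infty$. By Theorem \ref{sections} and Lemma \ref{christol}, each section $\Lambda_\delta(\sigma)$ is algebraic over $\overline k((X))$. Its $p^{r+d(\delta)}$-th power lies in $L_r((X^{\ZZ^n}))$, which is a finite extension of $\LL_k$. By Lemma \ref{disjoint}, each section is algebraic over $k((X))$. By Lemma \ref{suff2}, so is $\sigma$.

Now assume that $p=0$. The Galois group of $\overline k$ over $k$ acts on $\HH$ through the coefficients, and fixes $k((X))$. If $\sigma$ is algebraic over $k((X))$, then its orbit is finite, so $[L_0:k]<\infty$. Conversely, if $[L_0:k]<\infty$, then $\sigma$ is algebraic over $k((X^{\QQ^n}))$, and Lemma \ref{disjoint} completes the proof.
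\end{proof}

\begin{Example}\label{twist}
If $k$ is not perfect, then there is a series algebraic over $k(x)$ whose coefficients generate a field $L$ with $[kL^{p^r}:k]=\infty$ for all $r$.
\end{Example}

\begin{proof}
Take $c\in k$ which is not a $p$-th power, and let
$$
\sigma=\Theta(c/x)=\sum_{i=1}^\infty c^{1/p^i}x^{-1/p^i}.
$$
Then $\sigma^p-\sigma=c/x$, and $kL^{p^r}=L=k(\{c^{1/p^i}\mid i\ge1\})$ has infinite degree over $k$. In contrast, $L_0=k$.
\end{proof}

\section{Series over finite fields}

Let $k=\FF_q$, and let $\Omega$ be the set of points of $\ZZ[\frac1p]^n$ with nonnegative coordinates. If $u$ and $w$ are words in the alphabet $\{0,\ldots,p-1\}^n$, let $[u.w]\in\Omega$ be the vector with base $p$ expansion $u.w$. A function $\phi:\Omega\rightarrow\FF_q$ is {\it $p$-automatic} if a finite automaton computes $\phi([u.w])$ from the word $u.w$.

We use the Myhill--Nerode theorem in the following form (Chapter 4 of \cite{AS}). A function $\psi$ on words with finitely many values is computed by a finite automaton if and only if there are only finitely many functions $z'\mapsto\psi(zz')$ as the word $z$ varies. It is equivalent that there be only finitely many functions $z'\mapsto\psi(z'z)$.

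\begin{Corollary}\label{automata}
Suppose that $\sigma=\sum\alpha_\gamma X^\gamma\in\FF_q((X^{\QQ^n}))$ for some monomial order, and that each coordinate is bounded below on $\supp\sigma$. Then $\sigma$ is algebraic over $\FF_q(X)$ if and only if there exist $N\ge1$ and $b\in\NN^n$ such that $N\supp\sigma+b\subset\Omega$ and the function $\gamma\mapsto\alpha_{(\gamma-b)/N}$ on $\Omega$ is $p$-automatic.
\end{Corollary}

\begin{proof}
Replacing $\sigma$ by $X^b\sigma(x_1^N,\ldots,x_n^N)$ does not affect algebraicity. If $\sigma$ is algebraic, then by Theorem \ref{sections} such a replacement moves the support into $\Omega$. So it suffices to show that a series with support in $\Omega$ is algebraic if and only if $\phi(\gamma)=\alpha_\gamma$ is $p$-automatic.

A set of series with coefficients in $\FF_q$ spans a finite dimensional space, over $k$ or over $\overline k$, exactly when it is finite. Up to a power of the Frobenius automorphism of $\FF_q$, the nonzero blocks of $\sigma^{p^m}$ are given by the functions
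\begin{equation}\label{eq5}
w'\mapsto\phi([u.ww'])
\end{equation}
with $w$ of length $m$, and the nonzero sections of $\sigma^{1/p^m}$ are given by the functions
\begin{equation}\label{eq6}
u'\mapsto\phi([u'u.w])
\end{equation}
with $u$ of length $m$. By Theorem \ref{rational}, $\sigma$ is algebraic if and only if there are only finitely many functions (\ref{eq5}) and (\ref{eq6}) as $u$ and $w$ vary. This is the case if $\phi$ is $p$-automatic.

Conversely, suppose that both families are finite. Let $\Psi(u)$ be the function $w\mapsto\phi([u.w])$. Since $\Psi$ takes finitely many values, there are words $w_1,\ldots,w_s$ such that $\Psi(u)$ is determined by the elements $\phi([u.w_j])$. By the finiteness of (\ref{eq6}), each function $u\mapsto\phi([u.w_j])$ is computed by a finite automaton, and hence so is $\Psi$. On reading the radix point, let this automaton pass to the state $\Psi(u)$, and let it continue with the finitely many functions (\ref{eq5}) as its states. The output of a state (\ref{eq5}) is its value on the empty word. The resulting automaton computes $\phi$.
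\end{proof}

The corollary applies to every series whose support is contained in a product of $n$ well ordered subsets of $\QQ$, or equivalently, is well partially ordered by coordinatewise comparison. Indeed, such a support is bounded below in each coordinate, and is well ordered by every monomial order.

\begin{thebibliography}{99}

\bibitem{Ab} S. Abhyankar, Two notes on formal power series, Proc. Amer. Math. Soc. 7 (1956), 903--905.

\bibitem{AS} J.-P. Allouche and J. Shallit, Automatic Sequences, Cambridge University Press, 2003.

\bibitem{ADR} F. Aroca, J. Decaup and G. Rond, The minimal cone of an algebraic Laurent series, arXiv:1902.03961.

\bibitem{AR} F. Aroca and G. Rond, Support of Laurent series algebraic over the field of formal power series, arXiv:1802.07083.

\bibitem{Ch} G. Christol, Ensembles presque p\'eriodiques $k$-reconnaissables, Theoret. Comput. Sci. 9 (1979), 141--145.

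\bibitem{CK} S. D. Cutkosky and O. Kashcheyeva, Algebraic series and valuation rings over nonclosed fields, arXiv:0710.5522.

\bibitem{vdD} L. van den Dries, Truncation in Hahn fields, in Valuation Theory in Interaction, European Mathematical Society, 2014.

\bibitem{FKK} A. Fornasiero, F.-V. Kuhlmann and S. Kuhlmann, Towers of complements to valuation rings and truncation closed embeddings of valued fields, J. Algebra 323 (2010), 574--600.

\bibitem{Ha} T. Harase, Algebraic elements in formal power series rings, Israel J. Math. 63 (1988), 281--288.

\bibitem{HM} M. Hickel and M. Matusinski, About the algebraic closure of formal power series in several variables, arXiv:2307.04424.

\bibitem{Ke1} K. S. Kedlaya, The algebraic closure of the power series field in positive characteristic, Proc. Amer. Math. Soc. 129 (2001), 3461--3470.

\bibitem{Ke2} K. S. Kedlaya, Finite automata and algebraic extensions of function fields, J. Th\'eor. Nombres Bordeaux 18 (2006), 379--420.

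\bibitem{Ke3} K. S. Kedlaya, On the algebraicity of generalized power series, arXiv:1508.01836.

\bibitem{ML} S. Mac Lane, The universality of formal power series fields, Bull. Amer. Math. Soc. 45 (1939), 888--890.

\bibitem{Mc} J. McDonald, Fiber polytopes and fractional power series, J. Pure Appl. Algebra 104 (1995), 213--233.

\bibitem{MR} M.-H. Mourgues and J.-P. Ressayre, Every real closed field has an integer part, J. Symbolic Logic 58 (1993), 641--647.

\bibitem{Ra} F. J. Rayner, An algebraically closed field, Glasgow Math. J. 9 (1968), 146--151.

\bibitem{Ro} G. Rond, About the algebraic closure of the field of power series in several variables in characteristic zero, arXiv:1303.1921.

\bibitem{Sa1} V. M. Saavedra, The McDonald theorem in positive characteristic, J. Algebra 491 (2017), 219--240.

\bibitem{Sa2} V. M. Saavedra, Algebraic elements over the ring of power series, arXiv:1905.07677.

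\bibitem{Sal} O. Salon, Suites automatiques \`a multi-indices et alg\'ebricit\'e, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 501--504.

\bibitem{SW} H. Sharif and C. F. Woodcock, Algebraic functions over a field of positive characteristic and Hadamard products, J. London Math. Soc. 37 (1988), 395--403.

\bibitem{ZS} O. Zariski and P. Samuel, Commutative Algebra, Volume II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
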